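\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbf R}
\newcommand{\K}{\mathcal K}
\newcommand{\NP}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\partial}

\begin{document}

\title[The endpoint Stein--Tomas estimate]
{The endpoint Stein--Tomas estimate for smooth surfaces of finite type in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{Primary 42B10. Secondary 42B20}

\keywords{Fourier restriction, surfaces of finite type, flat perturbations}

\begin{abstract}
We prove the sharp $L^p\to L^2$ Fourier restriction estimate, endpoint
included, for every smooth surface of finite type in $\R^3$. Ikromov and
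M\"uller obtained this estimate under a factorization hypothesis,
Condition (R), and M\"uller asked whether the hypothesis can be dropped.
We remove it by means of two estimates near curved arcs which are
insensitive to flat terms. It follows that on a compact smooth surface in
$\R^3$ an $L^p\to L^2$ restriction estimate holds exactly when no Knapp
example contradicts it.
\end{abstract}

\maketitle

\section{The Stein--Tomas theorem}\label{s1}

Let $S$ be a smooth surface in $\R^3$ with surface measure $\sigma$, and let
$0\le\rho\in C_c^\infty(S)$. The theorem of Stein and Tomas \cite{To},
\cite{St} says that if the Gaussian curvature of $S$ does not vanish, then
\begin{equation}\label{rest}
\Big(\int_S|\widehat F|^2\rho\,d\sigma\Big)^{1/2}\le C\|F\|_{L^p(\R^3)}
\end{equation}
for $1\le p\le 4/3$. Where the curvature vanishes the range is smaller. It
reduces to $p=1$ unless $S$ is of \emph{finite type}, that is, has finite
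order of contact with its tangent planes, at the points where $\rho>0$.

Greenleaf \cite{Gr} showed how to derive (\ref{rest}) from the decay of
$\widehat{\rho\sigma}$. Iosevich \cite{Io} treated convex surfaces of finite
line type, and Magyar \cite{Ma} related the problem for analytic surfaces to
the Newton polygon. Ikromov and M\"uller \cite{IM1} found the exact range for
all smooth surfaces of finite type which admit adapted linear coordinates.
For the other surfaces the decay of $\widehat{\rho\sigma}$ does not give the
exact range. That range is determined in their monograph \cite{IM2} under an
additional hypothesis, called Condition (R). Analytic surfaces satisfy it,
but the graph of
\begin{equation}\label{toy}
(y-x^\ell)^n+\varphi(x),\qquad \ell,n\ge2,
\end{equation}
does not when $\varphi$ is a nontrivial flat germ. (A function is
\emph{flat} if it vanishes to infinite order at the origin.) M\"uller
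\cite[Section 6]{Pr} asked whether the range stays the same without
Condition (R), and proposed flat perturbations of $(y-x^\ell)^n$ as a test
case \cite[Problem 8]{Pr}.

In this note we answer the general question in the affirmative. The
difficulty can be seen in (\ref{toy}). If $\varphi=0$, the strips
$|y-x^\ell|\approx2^{-j}$ are lifted to dyadically separated heights, so their
contributions can be added by Littlewood--Paley theory. A flat term, which may
oscillate in any manner, destroys this separation. We first alter the surface
inside finitely many thin horns, so that the theorem of Ikromov and M\"uller
applies to the altered surface. We use that theorem as it stands. Inside the
horns we estimate the original surface directly, and we add the strips by
exploiting exponents on both sides of the critical one, a summation device
familiar from the work of Keel and Tao \cite{KT}.

\section{Reduction to two estimates}\label{s2}

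For a real function $\phi$ of two variables we write
$$
E_\phi g(\xi)=\iint e^{i(\xi_1x+\xi_2y+\xi_3\phi(x,y))}g(x,y)\,dx\,dy,
\qquad \xi\in\R^3 .
$$
Given a set $D$ of finite measure, let $\K_q(\phi,D)$ be the best constant in
$\|E_\phi g\|_q\le\K_q(\phi,D)\|g\|_2$ for $g$ vanishing outside $D$. This
quantity is monotone and subadditive in $D$. Since
$\|E_\phi g\|_\infty\le|D|^{1/2}\|g\|_2$, we have
\begin{equation}\label{interp}
\K_q(\phi,D)\le\K_r(\phi,D)^{r/q}\,|D|^{(1-r/q)/2},\qquad r\le q .
\end{equation}
If the graph of $\phi$ over $D$ lies in a parallelepiped $P$, then
$|E_\phi\chi_D|\ge|D|/2$ on a set of measure comparable to $1/|P|$. This is
Knapp's example, and it gives
\begin{equation}\label{knapp}
\K_q(\phi,D)\gtrsim|D|^{1/2}|P|^{-1/q}.
\end{equation}

Near a given point, $S$ is an affine image of the graph of a smooth function
$\phi$ with $\phi(0)=0$ and $\nabla\phi(0)=0$. Finite type means that the
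Taylor series of $\phi$ is not zero. By duality, (\ref{rest}) holds for all
$\rho$ supported near the point if and only if $\K_{p'}(\phi,U)<\infty$ for
some neighborhood $U$ of the origin.

We recall the terminology of \cite[Chapter 1]{IM2}. The Newton polyhedron
$\NP(\phi)$ is the convex hull of the quadrants $(i,j)+[0,\infty)^2$ for which
$x^iy^j$ occurs in the Taylor series of $\phi$. The Newton distance $d$ is
the least number with $(d,d)\in\NP(\phi)$. The coordinates are \emph{adapted}
if no smooth local change of variables increases $d$, and \emph{linearly
adapted} if no linear one does. Linearly adapted coordinates exist, and we
work in them. If they are adapted, set $q_c=2d+2$. If they are not, then after
a possible interchange of $x$ and $y$ there is a smooth function $\psi$, the
principal root jet, which vanishes to a finite order $\ell\ge2$ and is such
that $\phi^a(x,y)=\phi(x,y+\psi(x))$ is in adapted coordinates. In this case
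set $q_c=2h^r+2$, where $h^r$ is the largest of $d$ and the numbers
$$
h_\ka=\frac{1+\ell\ka_1-\ka_2}{\ka_1+\ka_2}.
$$
Here $\ka_1t_1+\ka_2t_2=1$ runs through the lines with $\ka_2>\ell\ka_1$ that
contain an edge of $\NP(\phi^a)$, the horizontal edge being included if it
does not lie on the axis. All of these notions depend only on the Taylor
series of $\phi$.

A function defined for $x>0$ is \emph{fractionally smooth} if it is a smooth
function of $(x^{1/L},y)$ near the origin for some integer $L\ge1$. By a
\emph{branch} of $\phi$ we mean a real formal series $\sum_{j\ge1}c_jx^{j/L}$
which, substituted for $y$, annihilates the Taylor series of $\phi$. Its
\emph{multiplicity} is the least $B$ for which it does not annihilate the
Taylor series of $\p_y^B\phi$. \emph{Condition (R)} requires that each
nonzero branch, of multiplicity $B$ say, be the expansion of a real
fractionally smooth function $f$ such that
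$$
\phi(x,y)=(y-f(x))^B\,\widetilde\phi(x,y)
$$
near the origin in $x>0$, with $\widetilde\phi$ fractionally smooth. It
requires the same of $\phi(-x,y)$.

\begin{thmA}[Ikromov and M\"uller \cite{IM1}, \cite{IM2}]
Let $\phi$ be smooth and of finite type, with $\phi(0)=0$ and
$\nabla\phi(0)=0$, in linearly adapted coordinates. Suppose that the
coordinates are adapted, or that Condition (R) holds. Then
$\K_{q_c}(\phi,U)<\infty$ for some neighborhood $U$ of the origin.
\end{thmA}

Our result is that neither of the two alternative hypotheses is needed.

\begin{theorem}\label{main}
Let $\phi$ be smooth and of finite type, with $\phi(0)=0$ and
$\nabla\phi(0)=0$, in linearly adapted coordinates. Then $\K_q(\phi,U)<\infty$
for some neighborhood $U$ of the origin if and only if $q\ge q_c$.
\end{theorem}

The necessity is known from \cite{IM2}, but we shall need its proof in
Section \ref{s6}. By (\ref{knapp}), finiteness of $\K_q(\phi,U)$ implies
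\begin{equation}\label{box}
|D|\lesssim|P|^{2/q}\quad\text{whenever $D\subset U$ and the graph over $D$
lies in $P$.}
\end{equation}
Let $\ka_1,\ka_2>0$ and let $\ep\to0$. If $\ka_1t_1+\ka_2t_2\ge1$ on
$\NP(\phi)$, then $|\phi|\lesssim\ep$ for $|x|\le\ep^{\ka_1}$,
$|y|\le\ep^{\ka_2}$, and (\ref{box}) gives $q\ge2+2/(\ka_1+\ka_2)$. The
supremum of these bounds is $2d+2$. If instead $\ka_1t_1+\ka_2t_2\ge1$ on
$\NP(\phi^a)$ and $\ka_2>\ell\ka_1$, then the graph over
$|x|\le\ep^{\ka_1}$, $|y-\psi(x)|\le\ep^{\ka_2}$ lies in a box of volume
$O(\ep^{1+(1+\ell)\ka_1})$, and (\ref{box}) gives $q\ge2h_\ka+2$. For the
horizontal edge we let $\ka_1\to0$. Thus (\ref{box}) forces $q\ge q_c$.

For the sufficiency we use the standard Strichartz argument
\cite{GV}, \cite{KT} in the following form.

\begin{lemma}\label{str}
Let $\Phi$ be a real measurable function on $\R^n$ and let $0\le w\le1$ have
compact support. Suppose that
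$$
\Big|\int e^{i(\xi\cdot x+\la\Phi(x))}w(x)^2\,dx\Big|\le M|\la|^{-\alpha}
$$
for all $\xi$ and all $\la\ne0$. If $2<a,b<\infty$ and
$2/a=\alpha(1-2/b)$, then
$$
\Big\|\int e^{i(\xi\cdot x+\la\Phi(x))}w(x)g(x)\,dx\Big\|_{L^a_\la L^b_\xi}
\le C_{a,b,n}\,M^{1/(a\alpha)}\|g\|_2 .
$$
\end{lemma}

\begin{proof}
Denote the integral by $V(\la)g$. The operator $V(\la)V(\la')^*$ is bounded on
$L^2$, and its norm from $L^1$ to $L^\infty$ is at most
$M|\la-\la'|^{-\alpha}$. Its norm from $L^{b'}$ to $L^b$ is therefore
$O(M^{2/(a\alpha)}|\la-\la'|^{-2/a})$. Now apply the
Hardy--Littlewood--Sobolev inequality in $\la$ and duality.
\end{proof}

The two estimates on which Theorem \ref{main} rests concern the strips
$$
D(\ga,\de)=\{(x,y):\ 1\le x\le2,\ |y-\ga(x)|\le\de\}.
$$
They will be proved in Sections \ref{s3}--\ref{s5}. All the functions
$\phi,\ga,\varphi,\beta$ below are real.

\begin{proposition}\label{P1}
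Let $B\ge3$, $\de_0>0$ and $\ga\in C^2[1,2]$ with $|\ga''|\ge c_0>0$. Let
$\phi$ be measurable on $D(\ga,\de_0)$ and of class $C^B$ in $y$, with
$|\p_y^B\phi|\ge c_0$ and $\p_y^{B-1}\phi(x,\ga(x))=0$. Then
\begin{equation}\label{E1}
\K_{2B}\big(\phi,D(\ga,\de_0)\big)\le C(B,c_0).
\end{equation}
\end{proposition}

\begin{proposition}\label{P2}
For each $C_0\ge1$ there is an $\eta>0$ with the following property. Let
$0<\tau\le1$ and
$$
\phi(x,\ga(x)+t)=\varphi(x)+t^2\beta(x,t/\tau),\qquad 1\le x\le2,\quad |t|\le\tau,
$$
where $\ga,\varphi,\beta$ are smooth, $|\ga''|,|\beta|\ge1/C_0$, the $C^{20}$
norms of $\ga$ and $\beta$ are at most $C_0$, and
$\|\varphi\|_{C^4}\le\eta\tau$. Then
\begin{equation}\label{E2}
\K_{14/3}\big(\phi,D(\ga,\eta\tau)\big)\le C(C_0).
\end{equation}
\end{proposition}

We write $q_2=14/3$, and $q_B=2B$ for $B\ge3$. In the remainder of this section
we deduce Theorem \ref{main} from (\ref{E1}) and (\ref{E2}). By
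(\ref{interp}) we may fix $q=q_c$. We describe the construction in $x>0$; it
is to be repeated in $x<0$ by reflection.

\medskip\noindent\emph{The branches.}
By the formal Weierstrass preparation theorem, the Taylor series of $\phi$ is
the product of a power of $x$, a unit, and a monic polynomial in $y$. Hence
there are finitely many branches, each of finite multiplicity. Fix one, of
multiplicity $B$, and regard it as a power series in $s=x^{1/L}$. By Borel's
lemma it is the Taylor series of a smooth function $f_0(s)$. The functions
$\p_y^j\phi(s^L,f_0(s))$ are flat for $j<B$, while for $j=B$ we get a function
vanishing to a finite order $\nu\ge0$. Taylor's formula shows that
$$
Z(s,z)=s^{-2\nu-1}\,\p_y^{B-1}\phi\big(s^L,f_0(s)+s^{\nu+1}z\big)
$$
is smooth, that $Z(s,0)$ is flat, and that $\p_zZ(0,0)\ne0$. The equation $Z=0$
thus has a smooth flat solution $z(s)$. Put $f(x)=f_0(s)+s^{\nu+1}z(s)$ and
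$A=\nu/L$. The expansion of $f$ is the given branch, and for small $x>0$
\begin{equation}\label{br}
\p_y^{B-1}\phi(x,f(x))=0,\qquad
|\p_y^B\phi(x,f(x)+t)|\approx x^A\quad\text{if }|t|\le x^{A+1}.
\end{equation}
The functions $\varphi_j(x)=\p_y^j\phi(x,f(x))/j!$ with $j<B$ are flat, as are
all their derivatives.

Let $\mu$ be the coefficient of $x$ in the branch. We call the branch
\emph{straight} if it equals $\mu x$, and \emph{curved} otherwise. For a
curved branch let $m$ be the smallest exponent of $x$, other than $1$, that
occurs in it. For a straight branch let $m=N$, where $N$ is the large integer
chosen next. In both cases set
$$
e(r)=\frac{1+m}2-\frac{1+m+A+mB}{r}.
$$
We take $N$ so large that the following hold.
\begin{enumerate}
\item[(a)] The horns $H_f=\{0<x<x_0,\ |y-f(x)|\le2x^N\}$ of the different
branches are disjoint when $x_0$ is small. Also $N>A+1$ for every branch, and
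$N>A+m+1$ for every curved branch.
\item[(b)] $e(q)<0$ for every straight branch with $q<2B+2$.
\item[(c)] $\frac{q_B}q\,e(q_B)+\big(1-\frac{q_B}q\big)\frac{N+1}2\ge0$ for
every curved branch with $B\ge2$ and $q>q_B$.
\end{enumerate}
Requirement (b) can be met because the coefficient of $N$ in $e(q)$ is then
$\frac12-\frac{B+1}q<0$.

\medskip\noindent\emph{The altered surface.}
Let $\chi_0$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We
obtain $\phi^\sharp$ by subtracting from $\phi$, for each branch with $B\ge2$,
the function
$$
\chi_0\Big(\frac{y-f(x)}{x^N}\Big)\sum_{j=0}^{B-2}\varphi_j(x)(y-f(x))^j,
$$
extended by zero to $x\le0$. Each derivative of this function is $O(x^k)$ for
every $k$. So $\phi^\sharp$ is smooth and has the same Taylor series as
$\phi$, hence the same branches and the same $q_c$. By (a) and (\ref{br}),
for every branch we have $\p_y^j\phi^\sharp(x,f(x))=0$ for $j<B$, and
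\begin{equation}\label{sharp}
|\phi^\sharp(x,f(x)+t)|\lesssim x^A|t|^B\qquad\text{if }|t|\le x^N .
\end{equation}
Taylor's formula gives
$$
\phi^\sharp(x,y)=\frac{(y-f(x))^B}{(B-1)!}\int_0^1(1-v)^{B-1}\,
\p_y^B\phi^\sharp\big(x,f(x)+v(y-f(x))\big)\,dv,
$$
and the integral is fractionally smooth. Thus $\phi^\sharp$ satisfies
Condition (R), and Theorem A yields $\K_q(\phi^\sharp,U)<\infty$ for some $U$.

Outside the horns with $B\ge2$ we have $\phi=\phi^\sharp$. It is therefore
enough to show that $\K_q(\phi,H_f)<\infty$ for each of these horns, when $x_0$
is small. Let $H_{f,u}$ be the part of $H_f$ where $u\le x\le2u$. Since
$2\le q<\infty$, the Littlewood--Paley inequality in $\xi_1$ reduces this to
\begin{equation}\label{piece}
\K_q(\phi,H_{f,u})\lesssim1\qquad\text{uniformly for small }u .
\end{equation}

\medskip\noindent\emph{The horns.}
Set
$$
\phi_u(x,y)=u^{-A-mB}\phi(ux,\mu ux+u^my),\qquad
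\ga_u(x)=u^{-m}\big(f(ux)-\mu ux\big),
$$
and define $\phi_u^\sharp$ in the same way. As $u\to0$, the function $\ga_u$
converges in $C^\infty[1,2]$ to a nonzero multiple of $x^m$ if the branch is
curved, and to zero if it is straight. In the new variables $H_{f,u}$ becomes
a set $D_u$ with
$$
D(\ga_u,u^{N-m})\subset D_u\subset D(\ga_u,2^{N+1}u^{N-m}).
$$
On the larger strip $|\p_y^B\phi_u|\approx1$, by (\ref{br}). On the smaller one
$|\phi^\sharp_u|\lesssim|y-\ga_u(x)|^B$, by (\ref{sharp}). The change of
variables multiplies areas by $u^{1+m}$ and volumes by $u^{1+m+A+mB}$, so
\begin{equation}\label{scale}
\K_r(\phi,H_{f,u})=u^{e(r)}\K_r(\phi_u,D_u).
\end{equation}
The same identity holds for $\phi^\sharp$, and it shows that
\begin{equation}\label{known}
u^{e(q)}\K_q(\phi_u^\sharp,D_u)\lesssim1 .
\end{equation}

Suppose first that the branch is straight. Applying (\ref{knapp}) to
$D(\ga_u,1)$ we get $\K_q(\phi_u^\sharp,D_u)\gtrsim1$. Hence $e(q)\ge0$ by
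(\ref{known}), and $q\ge2B+2$ by (b). Van der Corput's lemma
\cite[Chapter VIII]{St} in the variable $y$ verifies the hypothesis of
Lemma \ref{str} for $\Phi=\phi_u$, $w=\chi_{D_u}$, $\alpha=1/B$ and
$M\lesssim1$. So $\K_{2B+2}(\phi_u,D_u)\lesssim1$, and (\ref{piece}) follows
from (\ref{interp}) and (\ref{scale}).

Now let the branch be curved. We claim that
\begin{equation}\label{model}
\K_{q_B}(\phi_u,D_u)\lesssim1 .
\end{equation}
For $B\ge3$ this is (\ref{E1}). For $B=2$, (\ref{br}) and Taylor's formula give
$$
\phi(x,f(x)+t)=\varphi_0(x)+t^2\big(x^Ab_0(x^{1/L})+t\,b_1(x^{1/L},t)\big)
$$
with smooth $b_0,b_1$ and $b_0(0)\ne0$. Take $\tau=u^{A+1}$. Then $\phi_u$ has
the form required in Proposition \ref{P2}, with $\ga=\ga_u$, with
$\varphi(x)=u^{-A-2m}\varphi_0(ux)$, and with a function $\beta$ that tends to
$b_0(0)x^A$ in $C^\infty([1,2]\times[-1,1])$ as $u\to0$. Flatness gives
$\|\varphi\|_{C^4}=o(\tau)$, and (a) gives $u^{N-m}=o(\tau)$. Hence
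(\ref{model}) follows from (\ref{E2}).

Next we apply (\ref{knapp}) to $\phi^\sharp_u$, with $0<\de\le u^{N-m}$. If
$B\ge3$ we use $D(\ga_u,\de)$, for which $|P|\lesssim\de^B$. If $B=2$ we use
the part of this strip where $x\le1+\de^{1/2}$, for which
$|P|\lesssim\de^{7/2}$. We find
$$
\K_q(\phi_u^\sharp,D_u)\gtrsim
\begin{cases}\de^{\frac12-\frac Bq}&\text{if }B\ge3,\\
\de^{\frac34-\frac7{2q}}&\text{if }B=2.\end{cases}
$$
Letting $\de\to0$ in (\ref{known}) shows that $q\ge q_B$. If $q=q_B$, the lower
bound is a constant, so (\ref{known}) forces $e(q)\ge0$, and (\ref{piece})
follows from (\ref{scale}) and (\ref{model}). If $q>q_B$, we combine
(\ref{scale}) and (\ref{model}) with (\ref{interp}) and
$|H_{f,u}|\lesssim u^{N+1}$. This bounds $\K_q(\phi,H_{f,u})$ by a multiple of
$u$ raised to the exponent in (c), and (\ref{piece}) holds again.
Theorem \ref{main} is now reduced to (\ref{E1}) and (\ref{E2}).

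\section{The proof of estimate (\ref{E1})}\label{s3}

Both estimates will be obtained by cutting a strip into dyadic pieces. Let
$g=\sum_jg_j$, where the $g_j$ are carried by disjoint subsets of a bounded
set, and let $F_j=E_\phi g_j$. Suppose that $q\ge2$ and that for some $\ep>0$
\begin{equation}\label{bil}
\|F_jF_l\|_{q/2}\lesssim2^{-\ep|j-l|}\|g_j\|_2\|g_l\|_2 .
\end{equation}
Then
$\|E_\phi g\|_q^2\le\sum_{j,l}\|F_jF_l\|_{q/2}\lesssim\|g\|_2^2$.
So it suffices in each case to establish (\ref{bil}).

To do this we use the mixed norms
$$
\|F\|_{a,b,c}=\|F\|_{L^a_{\xi_3}L^b_{\xi_2}L^c_{\xi_1}},
$$
in which the integration in $\xi_1$ is performed first. The next lemma slices
the surface into plane curves, and its proof is a form of the transfer
principle for dispersive equations \cite[Section 2.6]{Tao}. For other uses of
slicing in restriction theory see \cite{Ni}. No regularity of $\phi$ in $x$ is
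required.

\begin{lemma}\label{slice}
Let $\ga\in C^2[1,2]$ with $|\ga''|\ge c_0$, let $J\subset[-\de,\de]$ be an
interval, and let $D=\{1\le x\le2,\ y-\ga(x)\in J\}$. Let $k\ge2$, and let
$\phi$ be measurable and of class $C^k$ in $y$, with $|\p_y^k\phi|\ge\theta>0$
on $D$. If
$$
4<b<\infty,\qquad 2<c<\infty,\qquad \frac ka+\frac1b=\frac12,\qquad
\frac2b+\frac1c\le\frac12,
$$
then for $g$ vanishing outside $D$
$$
\|E_\phi g\|_{a,b,c}\le C(k,b,c,c_0)\,\de^{1/b}\theta^{-1/a}\|g\|_2 .
$$
\end{lemma}

\begin{proof}
Define
\begin{align*}
Th(\xi_1,\xi_2)&=\int_1^2e^{i(\xi_1x+\xi_2\ga(x))}h(x)\,dx,\\
G_{s,\la}(x)&=\int_Je^{i(st+\la\phi(x,\ga(x)+t))}g(x,\ga(x)+t)\,dt .
\end{align*}
Van der Corput's lemma and Lemma \ref{str} with $\alpha=1/2$ give
\begin{equation}\label{T}
\|Th\|_{L^b_{\xi_2}L^c_{\xi_1}}\lesssim\|h\|_2
\end{equation}
when $2/b+1/c=1/2$. Larger $c$ follow from Bernstein's inequality in $\xi_1$.
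In the same way, with $\alpha=1/k$ and $M\approx\theta^{-1/k}$, we have for
almost every $x$
\begin{equation}\label{G}
\|G_{s,\la}(x)\|_{L^a_\la L^b_s}\lesssim\theta^{-1/a}\|g(x,\cdot)\|_2 .
\end{equation}

Choose a Schwartz function $\vartheta$ with
$\int\vartheta(v)e^{-ivt}\,dv=1$ for $|t|\le1$. Since $J\subset[-\de,\de]$,
$$
E_\phi g(\xi_1,\xi_2,\la)=TG_{\xi_2,\la}(\xi_1,\xi_2)
=\int\de\,\vartheta(\de(\xi_2-s))\,TG_{s,\la}(\xi_1,\xi_2)\,ds .
$$
The weight in this integral has $L^{b'}_s$ norm $O(\de^{1/b})$. The
inequalities of Minkowski and H\"older therefore give
$$
\|E_\phi g(\cdot,\xi_2,\la)\|_c^b\lesssim
\de\int\|TG_{s,\la}(\cdot,\xi_2)\|_c^b\,ds .
$$
We integrate in $\xi_2$, apply (\ref{T}) for each $s$, and take the norm in
$\la$. The result is
$$
\|E_\phi g\|_{a,b,c}\lesssim\de^{1/b}\|G\|_{L^a_\la L^b_sL^2_x}
\le\de^{1/b}\|G\|_{L^2_xL^a_\la L^b_s},
$$
where the last step is Minkowski's inequality, valid because $a,b\ge2$. An
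application of (\ref{G}) finishes the proof.
\end{proof}

Now assume the hypotheses of Proposition \ref{P1} and put $q=2B$. By the
symmetry $y\to-y$ we need only consider the half of the strip above $\ga$. Let
$\de_j=2^{-j}\de_0$, and let $g_j$ be the restriction of $g$ to
$\de_j/2<y-\ga(x)\le\de_j$. On this set $|\p_y^{B-1}\phi|\ge c_0\de_j/2$. For
$\ep=\pm1/(4q)$ define
$$
\frac1a=\frac1q-\frac\ep{B-1},\qquad\frac1b=\frac1q+\ep,\qquad
\frac1c=\frac1q-2\ep .
$$
Then $(B-1)/a+1/b=1/2$. Since $q\ge6$, we also have $b>4$ and
$2/b+1/c=3/q\le1/2$. Lemma \ref{slice} with $k=B-1$ gives
$$
\|F_j\|_{a,b,c}\lesssim\de_j^{1/b-1/a}\|g_j\|_2
=\de_j^{\ep B/(B-1)}\|g_j\|_2 .
$$
For $j\ge l$ use the positive value of $\ep$ for $F_j$ and the negative one for
$F_l$. In each of the three variables the reciprocals of the two exponents add
up to $2/q$, so H\"older's inequality yields
$$
\|F_jF_l\|_{q/2}\lesssim(\de_j/\de_l)^{1/(8(B-1))}\|g_j\|_2\|g_l\|_2 .
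$$
This is (\ref{bil}), and (\ref{E1}) is proved.

\section{The proof of estimate (\ref{E2})}\label{s4}

Here the exponent is below $6$, so Lemma \ref{slice} alone is not enough and
we must use the Gaussian curvature. The strips will be centered on the curve
where it vanishes. Implicit constants in this section and the next depend only
on $C_0$.

Put $W(x,z)=z^2\beta(x,z)$ and $z=(y-\ga(x))/\tau$, so that
$\phi=\varphi(x)+\tau^2W(x,z)$ and
\begin{equation}\label{der}
\phi_y=\tau W_z,\qquad\phi_{yy}=W_{zz}.
\end{equation}
There is a constant $z_0>0$ such that $|W_{zz}|\approx1$ for $|z|\le z_0$. In
this range the chain rule gives
$$
\Delta:=\phi_{xx}-\frac{\phi_{xy}^2}{\phi_{yy}}=\varphi''(x)+\tau Q(x,z),
\qquad Q=-\ga''W_z+\tau\Big(W_{xx}-\frac{W_{xz}^2}{W_{zz}}\Big).
$$
The $C^3$ norm of $Q$ is $O(1)$, and
$$
Q(x,0)=0,\qquad Q_z(x,0)=-2\ga''(x)\beta(x,0).
$$
After decreasing $z_0$ we have $|Q_z|\approx1$ for $|z|\le z_0$. For small
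$\eta$, the equation $Q(x,z)=-\varphi''(x)/\tau$ then has a unique solution
$z=\zeta(x)$ in this range, and $\zeta=O(\eta)$. We differentiate the equation
twice. Since $Q_x,Q_{xx}=O(|z|)$ and $\|\varphi\|_{C^4}\le\eta\tau$, we obtain
$\zeta',\zeta''=O(\eta)$. So for small $\eta$ the function
$\Gamma=\ga+\tau\zeta$ satisfies
\begin{equation}\label{par}
|\Gamma''|\approx1,\qquad|\Delta(x,y)|\approx|y-\Gamma(x)|
\quad\text{for }|z|\le z_0 .
\end{equation}

On $D(\ga,\eta\tau)$ we have $|y-\Gamma(x)|\lesssim\eta\tau$. By symmetry it is
enough to treat the part above $\Gamma$. Let $g_j$ be the restriction of $g$ to
the set where $\de\le y-\Gamma(x)<2\de$, with $\de=2^{-j}\lesssim\eta\tau$. We
fix $\eta$ so small that each of these $\de$ is at most $1$ and that
$|z|\le z_0$ on $D(\Gamma,5\de)$. Lemma \ref{slice}, applied to the curve
$\Gamma$ with $k=2$ and $a=b=c=6$, gives
\begin{equation}\label{L6}
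\|F_j\|_6\lesssim\de^{1/6}\|g_j\|_2 .
\end{equation}
An estimate on the other side of $14/3$ comes from the following bound for an
oscillatory integral, whose proof occupies Section \ref{s5}.

\begin{lemma}\label{decay}
Fix a smooth function $\chi$ supported in $[1/2,3]$. Let $\de$ be as above, and
let $I\subset[1,2]$ be a closed interval of length at most $\de^{1/2}$. Then
for all real $s_1,s_2$ and all $\la\ne0$
$$
\Big|\int_I\int e^{i\la(\phi(x,y)-s_1x-s_2y)}
\chi\Big(\frac{y-\Gamma(x)}\de\Big)\,dy\,dx\Big|
\le C(C_0,\chi)\,\de^{-1/2}|\la|^{-1}.
$$
\end{lemma}

Divide $[1,2]$ into intervals $I$ of equal length between $\de^{1/2}/2$ and
$\de^{1/2}$. Let $g_{j,I}$ be the restriction of $g_j$ to $x\in I$, and let
$F_{j,I}=E_\phi g_{j,I}$. Choose a smooth $0\le\chi_1\le1$ supported in
$[1/2,3]$ and equal to $1$ on $[1,2]$. By Lemma \ref{decay} with
$\chi=\chi_1^2$, we may apply Lemma \ref{str} with
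$w=\chi_I(x)\chi_1((y-\Gamma(x))/\de)$, $\alpha=1$, $M\approx\de^{-1/2}$ and
$a=b=4$. Thus
$$
\|F_{j,I}\|_4\lesssim\de^{-1/8}\|g_{j,I}\|_2 .
$$

We add these pieces by the $L^4$ argument of Fefferman \cite{Fe} and C\'ordoba
\cite{Co}. The spectrum of $F_{j,I}F_{j,I'}$ lies in
$(R_I+R_{I'})\times\R$, where $R_I=\{x\in I,\ |y-\Gamma(x)|\le2\de\}$. The sets
$R_I+R_{I'}$ have bounded overlap. To see this, note that by (\ref{par}) the
derivative of $r\mapsto\Gamma(x+r)+\Gamma(x-r)$ has constant sign and size
comparable to $r$ for $r>0$. So if the values of this function at $r,r'\ge0$
differ by $O(\de)$, then $|r-r'|\lesssim\de^{1/2}$. Plancherel's theorem now
gives
$$
\|F_j\|_4^4\lesssim\sum_{I,I'}\|F_{j,I}F_{j,I'}\|_2^2
\le\Big(\sum_I\|F_{j,I}\|_4^2\Big)^2,
$$
and therefore
\begin{equation}\label{L4}
\|F_j\|_4\lesssim\de^{-1/8}\|g_j\|_2 .
\end{equation}

By (\ref{L6}), (\ref{L4}) and H\"older's inequality,
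$$
\|F_j\|_r\lesssim2^{-j(\frac34-\frac7{2r})}\|g_j\|_2,\qquad 4\le r\le6 .
$$
For $j\ge l$ we use $r=28/5$ for $F_j$ and $r=4$ for $F_l$. As
$\frac5{28}+\frac14=\frac37$, we get
$$
\|F_jF_l\|_{7/3}\lesssim2^{-(j-l)/8}\|g_j\|_2\|g_l\|_2 .
$$
This is (\ref{bil}) with $q=14/3$, and (\ref{E2}) follows.

\section{The proof of Lemma \ref{decay}}\label{s5}

Constants may now also depend on $\chi$. We may assume that $\la>0$. Set
$\Lambda=\la\de^2$, so that the bound to be proved is
$\de^{3/2}\Lambda^{-1}$. The integrand is supported in a set of area
$O(\de^{3/2})$, which settles the case $\Lambda\le1$.

Let $\Lambda>1$ and substitute $y=\Gamma(x)+\de v$. Up to terms independent of
$v$, the phase becomes $\Lambda\big(h(x,v)-\omega(x)v\big)$, where
\begin{align*}
h(x,v)&=\de^{-2}\big[\phi(x,\Gamma(x)+\de v)-\phi(x,\Gamma(x))
-\de v\,\phi_y(x,\Gamma(x))\big],\\
\omega(x)&=\de^{-1}\big[s_2-\phi_y(x,\Gamma(x))\big].
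\end{align*}
By (\ref{der}) we have $h_{vv}=W_{zz}(x,\zeta(x)+\de v/\tau)$, and $h=h_v=0$ at
$v=0$. Hence for $|v|\le5$ we have $|h_{vv}|\approx1$, while $h_{xv}$,
$h_{xvv}$ and the first ten derivatives of $h$ in $v$ are $O(1)$. Also
$\phi_y(x,\Gamma(x))=\tau W_z(x,\zeta(x))$ has a bounded second derivative, so
\begin{equation}\label{om}
|\omega''|\lesssim\de^{-1}.
\end{equation}

Let $X$ be the set of $x\in I$ for which the equation $h_v(x,v)=\omega(x)$ has
a solution $v(x)\in(1/4,4)$. This solution is unique, $X$ is relatively open in
$I$, and on $X$
\begin{equation}\label{v}
|\omega|\lesssim1,\qquad|v'|=\frac{|\omega'-h_{xv}|}{|h_{vv}|}\lesssim1+|\omega'| .
\end{equation}
If $x\notin X$, then $h_v-\omega$ is monotone in $v$ and bounded away from zero
on $[1/2,3]$, so the integral in $v$ is $O(\Lambda^{-1})$. If $x\in X$, then
by stationary phase \cite[Theorem 7.7.5]{Ho} that integral equals its leading
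term plus $O(\Lambda^{-1})$. The errors contribute
$O(\de|I|\Lambda^{-1})$ in all, which is admissible. The leading terms
contribute a constant multiple of
\begin{equation}\label{lead}
\de\Lambda^{-1/2}\int_Xe^{i\la\Psi(x)}a(x)\,dx,
\end{equation}
where, with $y(x)=\Gamma(x)+\de v(x)$,
$$
\Psi(x)=\phi(x,y(x))-s_1x-s_2y(x),\qquad
a(x)=\frac{\chi(v(x))}{|h_{vv}(x,v(x))|^{1/2}} .
$$
Since $\phi_y(x,y(x))=s_2$, we have $\Psi''(x)=\Delta(x,y(x))$. Thus
$|\Psi''|\approx\de$ on $X$, by (\ref{par}).

We have no control over the number of components of $X$, but we can bound the
total variation of $a$. If $\omega'$ vanishes somewhere in $I$, then
$|\omega'|\lesssim\de^{-1/2}$ on $I$ by (\ref{om}), and so
$\int_X|\omega'|\lesssim1$. Otherwise $\omega$ is monotone on $I$, and the same
bound holds because $|\omega|\lesssim1$ on $X$. In both cases (\ref{v}) gives
$$
\int_X|a'|\lesssim\int_X(1+|\omega'|)\lesssim1 .
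$$
If $X\ne I$, every component of $X$ has an endpoint outside $X$. At such an
endpoint $v(x)$ tends to $1/4$ or to $4$, so $a$ vanishes nearby. Van der
Corput's lemma with an amplitude \cite[Chapter VIII]{St}, applied on each
component, therefore gives
$$
\Big|\int_Xe^{i\la\Psi}a\,dx\Big|\lesssim
(\la\de)^{-1/2}\Big(\sup_X|a|+\int_X|a'|\Big)\lesssim(\la\de)^{-1/2},
$$
the supremum being needed only when $X=I$. So (\ref{lead}) is at most a
constant times
$\de\Lambda^{-1/2}(\la\de)^{-1/2}=\de^{-1/2}\la^{-1}$.
This proves Lemma \ref{decay}, and with it Theorem \ref{main}.

\section{Applications}\label{s6}

We first return to M\"uller's test case. For $(y-x^\ell)^n$ with $\ell,n\ge2$ we
have $d=n\ell/(\ell+1)$ and $\phi^a=y^n$, so $h^r=\max(d,n-1)$. Hence, for any
smooth real function $\varphi(x,y)$ which is flat at the origin, the graph of
$(y-x^\ell)^n+\varphi(x,y)$ satisfies (\ref{rest}) near the origin if and only
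if
$$
p'\ge\max\Big(2+\frac{2n\ell}{\ell+1},\ 2n\Big).
$$
This answers \cite[Problem 8]{Pr}.

Proposition \ref{P1} allows perturbations that are neither small nor smooth.
Let $n\ge3$ and
$$
\phi(x,y)=(y-x^2)^n+\sum_{j=0}^{n-2}\varphi_j(x)y^j,
$$
where the $\varphi_j$ are arbitrary real measurable functions. The constant in
(\ref{E1}) does not depend on $\de_0$, and it is not affected by translations
in $x$. Therefore
$$
\|e^{it\phi(D)}u_0\|_{L^{2n}(\R^3)}\le C_n\|u_0\|_{L^2(\R^2)}
$$
whenever $\widehat{u_0}$ is supported in $[-1,1]\times\R$, with a constant
independent of the $\varphi_j$. For $n=3$ the inequality is invariant under
the dilations $(x,y)\to(Rx,R^2y)$, so it holds for all $u_0\in L^2(\R^2)$.

Finally, Theorem \ref{main} can be stated without Newton polyhedra, in terms of
an affine invariant condition of the kind studied by Oberlin \cite{Ob}.

\begin{proposition}
Let $S$ be a compact smooth surface without boundary in $\R^3$, and let
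$1<p\le2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\|\widehat F\|_{L^2(S,\sigma)}\le C\|F\|_{L^p(\R^3)}$ for all
Schwartz functions $F$.
\item[(ii)] $\sigma(S\cap P)\le C'|P|^{2/p'}$ for all parallelepipeds
$P\subset\R^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Knapp's example shows that (i) implies (ii). Assume (ii), put $q=p'$, and write
$S$ near an arbitrary point as an affine image of the graph of $\phi$, as in
Section \ref{s2}. Then (\ref{box}) holds. If $\phi$ were flat, squares of side
$r\to0$ would give $r^2\lesssim r^{2(2+k)/q}$ for every $k$, which is false. So
$\phi$ is of finite type, and we saw in Section \ref{s2} that (\ref{box}) then
forces $q\ge q_c$. By Theorem \ref{main} the restriction estimate holds on a
neighborhood of the point. Finitely many such neighborhoods cover $S$, and (i)
follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Co} A. C\'ordoba, \emph{A note on Bochner--Riesz operators}, Duke
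Math. J. \textbf{46} (1979), 505--511.

\bibitem{Fe} C. Fefferman, \emph{A note on spherical summation multipliers},
Israel J. Math. \textbf{15} (1973), 44--52.

\bibitem{GV} J. Ginibre and G. Velo, \emph{Smoothing properties and retarded
estimates for some dispersive evolution equations}, Comm. Math. Phys.
\textbf{144} (1992), 163--188.

\bibitem{Pr} L. Grafakos, D. Oliveira e Silva, M. Pramanik, A. Seeger and
B. Stovall (eds.), \emph{Some problems in harmonic analysis},
arXiv:1701.06637. Section 6 contributed by D. M\"uller.

\bibitem{Gr} A. Greenleaf, \emph{Principal curvature and harmonic analysis},
Indiana Univ. Math. J. \textbf{30} (1981), 519--537.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, Springer, 1983.

\bibitem{IM1} I. A. Ikromov and D. M\"uller, \emph{Uniform estimates for the
Fourier transform of surface carried measures in $\R^3$ and an application to
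Fourier restriction}, J. Fourier Anal. Appl. \textbf{17} (2011), 1292--1332.

\bibitem{IM2} I. A. Ikromov and D. M\"uller, \emph{Fourier Restriction for
Hypersurfaces in Three Dimensions and Newton Polyhedra}, Ann. of Math. Stud.
\textbf{194}, Princeton Univ. Press, 2016.

\bibitem{Io} A. Iosevich, \emph{Fourier transform, $L^2$ restriction theorem,
and scaling}, Boll. Unione Mat. Ital. Sez. B (8) \textbf{2} (1999), 383--387.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer.
J. Math. \textbf{120} (1998), 955--980.

\bibitem{Ma} \'A. Magyar, \emph{On Fourier restriction and the Newton polygon},
Proc. Amer. Math. Soc. \textbf{137} (2009), 615--625.

\bibitem{Ni} F. Nicola, \emph{Slicing surfaces and the Fourier restriction
conjecture}, Proc. Edinb. Math. Soc. \textbf{52} (2009), 515--527.

\bibitem{Ob} D. M. Oberlin, \emph{Affine dimension: measuring the vestiges of
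curvature}, Michigan Math. J. \textbf{51} (2003), 13--26.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton Univ. Press, 1993.

\bibitem{Tao} T. Tao, \emph{Nonlinear Dispersive Equations: Local and Global
Analysis}, CBMS Regional Conf. Ser. in Math. \textbf{106}, Amer. Math. Soc.,
2006.

\bibitem{To} P. A. Tomas, \emph{A restriction theorem for the Fourier
transform}, Bull. Amer. Math. Soc. \textbf{81} (1975), 477--478.

\end{thebibliography}

\end{document}
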